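\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bi}{\mathbf i}
\newcommand{\bM}{\bm M}
\newcommand{\bS}{\bm S}
\newcommand{\bI}{\bm I}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\bd}{\bm\delta}
\renewcommand{\Re}{\operatorname{Re}}

\title{Local and Global Continuation of Bound States in the Continuum\\ for Arbitrary Multiplicities and Unitary Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Helmholtz equation in a lossless periodic layer, and the set $\lambda_{\bM}$ of parameters at which the outgoing and incident coefficients of some field are related by a fixed unitary matrix $\bM$. Lu and Zhou proved that $\lambda_{\bM}$ is a continuous graph near a simple bound state in the continuum (BIC) when $\bS-\bM$ is invertible, $\bS$ being the scattering matrix. They left open the singular case and the global structure of $\lambda_{\bM}$. We prove a continuation theorem for every multiplicity and every $\bM$ under a definiteness condition, and show that this condition is necessary in the nondegenerate case. With one open diffraction order, no hypothesis is needed: $\lambda_{\bM}$ is always a locally finite union of continuous hypersurfaces that extend to the boundary of the parameter domain. The frequency can serve as the graph variable for all structures and all $\bM$ exactly when the angle of incidence is at most $45^\circ$. With more open orders, we determine exactly where $\lambda_{\bM}$ can have isolated points, and we construct a simple BIC that is such a point. We also extend the BIC index to arbitrary multiplicity.
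\end{abstract}

\noindent\textbf{Keywords:} Bound states in the continuum, Helmholtz equation, Scattering matrix, Krein signature, Global continuation

\section{Introduction}
A bound state in the continuum (BIC) of a periodic layer is a field that decays away from the layer, although plane waves with the same frequency and Bloch wavenumber can propagate there. BICs are the obstruction to uniqueness in the diffraction problem \cite{BS}, and the sharp resonances near them are widely used in photonics \cite{Hsu}.

Whether a BIC survives a perturbation has been studied through winding numbers of the far-field polarization \cite{Zhen} and by counting the parameters that must be tuned \cite{count}. Recently, Yuan and Lu \cite{YL} proved the convergence of the perturbation series for a generic nondegenerate BIC, assuming two reflection symmetries and one open diffraction order.

The closest work is that of Lu and Zhou \cite{LZ}. Let $\ba$ and $\bb$ be the incident and outgoing coefficients of a field. For a unitary matrix $\bM$, let $\lambda_{\bM}$ be the set of parameters at which a nonzero field satisfies $\bb=\bM\ba$. Every BIC point lies in every $\lambda_{\bM}$. Their central result \cite[Theorem 4.1]{LZ} states that near a \emph{simple} BIC with $\det(\bS-\bM)\ne0$, the set $\lambda_{\bM}$ is the graph of a continuous frequency function and carries a continuous family of fields. From this they derive a topological index for simple BICs. They pose two problems: to treat the singular case $\det(\bS-\bM)=0$, and to decide whether $\lambda_{\bM}$ extends to the boundary of the parameter domain, bifurcates, or is a manifold.

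The ideal statement would be that $\lambda_{\bM}$ is always a union of continuous hypersurfaces reaching the boundary. We find the exact range in which this holds. Below, $\beta$ is the Bloch wavenumber, $k$ the frequency, $\epsilon$ the dielectric function and $N_0$ the number of open orders.
\begin{itemize}
\item At any point of $\lambda_{\bM}$, all fields with $\bb=\bM\ba$ can be continued if an explicit Hermitian form $\tau$ is definite on them. If $\tau$ is nondegenerate and indefinite, some perturbation of $\epsilon$ prevents this (Theorem~\ref{thm:local}). In particular, the simplicity hypothesis of \cite{LZ} can always be dropped (Corollary~\ref{cor:regular}).
\item For $N_0=1$ the ideal statement holds for every structure, every $\bM$ and every multiplicity. For $N_0=2$, $0<\beta<1$ and $\epsilon\ge1$, it holds in the region $k^2>2\beta(1-\beta)$ (Theorem~\ref{thm:global}). Below that region, and everywhere for $N_0\ge3$, the set $\lambda_{\bM}$ can have isolated points (Theorem~\ref{thm:sharp}).
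\item For $N_0=1$, continuation by tuning only the frequency works for all structures and all $\bM$ if and only if $k\ge\sqrt2|\beta|$ (Corollary~\ref{cor:allM} and Theorem~\ref{thm:sharp}).
\item A simple BIC can be an isolated point of $\lambda_{\bM}$. Even when $\det(\bS-\bM)\neq0$, the component of $\lambda_{\bM}$ through a simple BIC can be compact (Theorem~\ref{thm:isolated}).
\end{itemize}

Several ideas used here are classical. The form $\tau$ extends the Wigner--Smith time delay \cite{Wigner,Smith} to BIC points; energy formulas for this delay in periodic structures appear in \cite{Mao}. Its role is that of a Krein signature, and the converse in Theorem~\ref{thm:local} is modeled on the Krein--Gel'fand--Lidskii theorem (see \cite{KM}). The additional difficulty is that only $\epsilon$ may be perturbed. Our positivity identity is in the spirit of Foster's reactance theorem \cite{Foster}, and the linearization by contour integrals is a standard device for operator pencils \cite{Markus}.

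Section 2 fixes the notation, and Section 3 reduces the problem to a Hermitian matrix. Sections 4 and 5 describe $\lambda_{\bM}$ locally and globally. Section 6 shows that the ranges obtained are sharp, Section 7 treats the BIC index, and Section 8 lists what remains open.

\section{Problem formulation and notation}
We use the setting of \cite{LZ}. A \emph{structure} consists of $d_0>0$ and a real function $\epsilon\in L^\infty(\R^2)$ that is $2\pi$-periodic in $x_1$, has a positive lower bound, and equals $1$ for $|x_2|\ge d_0$. Put $\Omega=(-\pi,\pi)\times\R$ and $\Omega_0=(-\pi,\pi)\times(-d_0,d_0)$. The upper and lower sides of $\Omega_0$ are labeled $\flat=L,R$. The function $\epsilon$ may depend on a parameter $\bd$ in an open subset of $\R^{N_1}$. We require continuity in $\bd$ with values in $L^2(\Omega_0)$, which suffices because $H^1(\Omega_0)\subset L^4(\Omega_0)$.

For $\beta\in\R$ and $k>0$, we consider solutions of
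\begin{equation}\label{eq:helm}
(\partial_{x_1}+\bi\beta)^2u+\partial_{x_2}^2u+k^2\epsilon u=0
\end{equation}
that are $2\pi$-periodic in $x_1$. Write $u=\sum_mu_m(x_2)\phi_m(x_1)$ with $\phi_m=e^{\bi mx_1}/\sqrt{2\pi}$, and set $\xi_m=m+\beta$. The thresholds $|\xi_m|=k$ are excluded throughout. The order $m$ is \emph{open} if $|\xi_m|<k$ and \emph{closed} otherwise. The open orders form a set $Z_0$ of size $N_0\ge1$. Put
\[
\alpha_m=\sqrt{k^2-\xi_m^2}\quad(m\in Z_0),\qquad \kappa_m=\sqrt{\xi_m^2-k^2}\quad(m\notin Z_0).
\]
A \emph{field} is a solution that, on the side $\flat$ and for $\zeta=|x_2|-d_0>0$, satisfies
\[
u_m=\alpha_m^{-1/2}\big(a_{\flat,m}e^{-\bi\alpha_m\zeta}+b_{\flat,m}e^{\bi\alpha_m\zeta}\big)\quad(m\in Z_0),\qquad
u_m=c_{\flat,m}e^{-\kappa_m\zeta}\quad(m\notin Z_0).
\]
This defines $\ba,\bb\in\C^{2N_0}$. A nonzero field with $\ba=\bb=0$ is a \emph{BIC}.

Let $\Lambda$ be the open set of points $z=(\beta,\bd,k)$ with a given $Z_0$. An integer shift of $\beta$ only relabels the orders, so we may normalize
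\[
\begin{aligned}
N_0=1:&\quad Z_0=\{0\},&&|\beta|<k<1-|\beta|;\\
N_0=2:&\quad Z_0=\{-1,0\},&&\max(\beta,1-\beta)<k<\min(1+\beta,2-\beta).
\end{aligned}
\]

\begin{definition}
Let $\mathcal F(z)$ be the space of fields at $z$, and $\mathcal B(z)$ the subspace with $\ba=\bb=0$. A BIC is \emph{simple} if $\dim\mathcal B(z)=1$. For $\bM\in U(2N_0)$, the fields \emph{governed by} $\bM$ form the space
\[
E_{\bM}(z)=\{u\in\mathcal F(z):\bb=\bM\ba\},\qquad\text{and}\qquad \lambda_{\bM}=\{z\in\Lambda:E_{\bM}(z)\ne\{0\}\}.
\]
\end{definition}

By \cite[Lemma 3.2]{LZ}, every $\ba\in\C^{2N_0}$ is the incident vector of a field, and all fields satisfy $\bb=\bS(z)\ba$ with a unitary matrix $\bS(z)$. Hence
\begin{equation}\label{eq:dim}
\dim E_{\bM}(z)=\dim\mathcal B(z)+\dim\ker(\bS(z)-\bM).
\end{equation}

\begin{remark}\label{rem:anyK}
Every space $K$ with $\mathcal B(z)\subset K\subset\mathcal F(z)$ equals $E_{\bM}(z)$ for some $\bM$. Take $\bM=\bS(2\Pi-\bI)$, where $\Pi$ is the orthogonal projection onto the incident vectors of $K$.
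\end{remark}

\section{The scattering problem in $\Omega_0$}
\subsection{Variational formulation}
Let $V$ be the space of functions in $H^1(\Omega_0)$ that are periodic in $x_1$. We write $(\cdot,\cdot)$ for the $L^2$ product over $\Omega_0$, or over $(-d_0,d_0)$ for Fourier coefficients, and $\langle\cdot,\cdot\rangle$ for the product in $\C^N$. The value of $u_m$ on the side $\flat$ is $u_{\flat,m}$, and $\partial_n$ is the outward derivative. Define
\begin{align*}
h(u,v)&=(\partial_{x_2}u,\partial_{x_2}v)+\sum_m\xi_m^2(u_m,v_m)-k^2(\epsilon u,v)+\sum_{\flat,\,m\notin Z_0}\kappa_mu_{\flat,m}\overline{v_{\flat,m}},\\
Gu&=[\alpha_m^{1/2}u_{\flat,m}]_{\flat,\,m\in Z_0}.
\end{align*}
By Green's formula, $u\in V$ is the restriction of a field if and only if there is $y_u\in\C^{2N_0}$ with
\begin{equation}\label{eq:weak}
h(u,v)=\langle y_u,Gv\rangle\quad\text{for all }v\in V.
\end{equation}
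The vector $y_u$ is unique because $G$ is onto. We have $Gu=\ba+\bb$ and $y_u=\bi(\bb-\ba)=[\alpha_m^{-1/2}\partial_nu_{\flat,m}]$.

\subsection{The form $\tau$}
Let $X=\dot\beta\,\partial_\beta+\dot k\,\partial_k$ be a real direction in the $(\beta,k)$-plane. A dot denotes the derivative along $X$, so that
\[
\alpha_m\dot\alpha_m=k\dot k-\xi_m\dot\beta,\qquad \kappa_m\dot\kappa_m=\xi_m\dot\beta-k\dot k.
\]
On $\mathcal F(z)$ define the Hermitian form
\begin{equation}\label{eq:tau}
\tau_X(u,v)=-\dot h(u,v)+\langle y_u,\dot Gv\rangle+\langle\dot Gu,y_v\rangle .
\end{equation}
It is linear in $X$ and does not involve $\bM$. We write $\tau_k,\tau_\beta$ for $X=\partial_k,\partial_\beta$. Explicitly,
\begin{equation}\label{eq:tau2}
\tau_X(u,u)=2k\dot k(\epsilon u,u)-2\dot\beta\sum_m\xi_m\|u_m\|^2-\sum_{\flat,\,m\notin Z_0}\dot\kappa_m|u_{\flat,m}|^2
+\sum_{\flat,\,m\in Z_0}\frac{\dot\alpha_m}{\alpha_m}\Re\big(\overline{u_{\flat,m}}\,\partial_nu_{\flat,m}\big).
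\end{equation}
If $\mathcal B(z)=\{0\}$, differentiating \eqref{eq:weak} gives $\tau_X(u,u)=2\langle-\bi\bS^*\dot{\bS}\ba,\ba\rangle$, which is twice the Wigner--Smith form. We shall not need this identity.

\subsection{Reduction to a Hermitian matrix}
For real $\chi\in L^\infty(\Omega_0)$, put $B_\chi(u,v)=(\chi u,v)$. We identify forms on a finite-dimensional space with matrices.

\begin{lemma}\label{lem:red}
Let $\bM\in U(2N_0)$, $z_*\in\Lambda$ and $K=E_{\bM}(z_*)$. For $z$ near $z_*$ there are a Hermitian form $F(z)$ on $K$ and linear maps $L(z):K\to V$ and $A(z):K\to\C^{2N_0}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $E_{\bM}(z)=L(z)\ker F(z)$, and for $c\in\ker F(z)$ the field $L(z)c$ has incident vector $A(z)c$. For all $c\in K$, the function $L(z)c-c$ is $L^2$-orthogonal to $K$ and vanishes at $z=z_*$.
\item $F,L,A$ extend holomorphically in $(\beta,k)$, and also in $\delta$ if $\epsilon=\epsilon_*+\delta\chi$. They are jointly continuous in $z$ and $\bM$, and the first sentence of (i) persists for nearby $\bM$ with the same $K$.
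\item $F(z_*)=0$ and $\dot F(z_*)=\tau_X|_K$. If $\epsilon=\epsilon_*+\delta\chi$, then $\partial_\delta F(z_*)=k_*^2B_\chi|_K$.
\item There is a function $\iota:\Lambda\to\mathbb Z$, independent of $z_*$, such that $\iota(z)-\iota(z_*)$ is the number of positive eigenvalues of $F(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varrho\in\R$ such that $\bm D=\bi(\bM-\bI)-\varrho(\bM+\bI)$ is invertible, and set $\bm C=(\bM+\bI)\bm D^{-1}$. On the eigenspace of $\bM$ for $e^{\bi\theta}$, the matrix $\bm C$ acts as the real number $-\cos\frac\theta2/(\sin\frac\theta2+\varrho\cos\frac\theta2)$. So $\bm C$ is Hermitian. For a field $u$, put $w=y_u-\varrho Gu$. Then $\bb=\bM\ba$ is equivalent to $Gu=\bm Cw$, and in that case $\ba=\bm D^{-1}w$. Therefore $E_{\bM}(z)$ is identified with the kernel of the Hermitian form
\[
t_z\big((u,w),(v,w')\big)=h(u,v)-\varrho\langle Gu,Gv\rangle-\langle w,Gv\rangle-\langle Gu,w'\rangle+\langle\bm Cw,w'\rangle
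\]
on $V\times\C^{2N_0}$. This form is a compact perturbation of a coercive one. It is thus Fredholm and has a finite Morse index, which we call $\iota(z)$. It extends holomorphically in $(\beta,k)$ through the coefficients $\xi_m^2,k^2,\kappa_m,\alpha_m^{1/2}$, since $\kappa_m=O(1+|m|)$ locally uniformly.

Let $K'$ consist of the pairs $(v,w')$ with $v$ orthogonal to $K$ in $L^2$. It is a closed complement of $K=\ker t_{z_*}$, so $t_z|_{K'}$ is invertible near $z_*$. For $c\in K$, let $\widehat c$ be the unique element of $c+K'$ with $t_z(\widehat c,K')=0$. Write $\widehat c=(L(z)c,\bm DA(z)c)$ and define $F(z)(c,c')=-t_z(\widehat c,c')$. This gives (i) and (ii). For real $z$, the form $t_z$ is congruent to $t_z|_{K'}\oplus(-F(z))$, which gives (iv). Finally, $\dot F(z_*)=-\dot t|_K$ because $K$ is the kernel of $t_{z_*}$. Substituting $y_u=\varrho Gu+w$ yields \eqref{eq:tau}. The derivative in $\delta$ is computed in the same way.
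\end{proof}

\section{Local structure of $\lambda_{\bM}$}
The first lemma supplies the perturbation needed for the converse part of the main theorem. It applies to every space of fields, because solutions of \eqref{eq:helm} are continuous and cannot vanish on an open set unless they vanish identically \cite{JK}.

\begin{lemma}\label{lem:krein}
Let $K$ be a finite-dimensional space of continuous functions on $\Omega_0$, no nonzero element of which vanishes on a nonempty open set. Let $\tau$ be a nondegenerate indefinite Hermitian form on $K$. Then $\det(\mu\tau+B_\chi)$ has a non-real root $\mu$ for some real $\chi\in L^\infty(\Omega_0)$.
\end{lemma}

\begin{proof}
Non-real roots persist under small changes of $B_\chi$. It therefore suffices to find $\chi$ among real combinations of point masses $\delta_x$. We use induction on $\dim K$.

Define $g_x\in K$ by $u(x)=\tau(u,g_x)$, and put $g_{xy}=g_y(x)$. The $g_x$ span $K$. By the hypothesis on $K$, we have $g_{xy}\ne0$ for a dense set of pairs $(x,y)$.

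Suppose first that $g_{xy}\ne0$ and $g_{xx}g_{yy}<|g_{xy}|^2$ for some pair. Take $\chi=\delta_x-c\delta_y$ with $c>0$. The nonzero roots are, up to sign, the nonzero eigenvalues of
\[
\begin{bmatrix}g_{xx}&-cg_{xy}\\ g_{yx}&-cg_{yy}\end{bmatrix},\qquad\text{whose discriminant is }(g_{xx}+cg_{yy})^2-4c|g_{xy}|^2 .
\]
The discriminant is negative for $c=|g_{xx}/g_{yy}|$ if $g_{xx}g_{yy}\ne0$, for small $c$ if $g_{xx}=0$, and for large $c$ if $g_{yy}=0$.

Otherwise, $g_{xx}g_{yy}\ge|g_{xy}|^2$ for all pairs, by density. After changing the sign of $\tau$ if necessary, $g_{xx}>0$ for some $x$. The space $K_x=\{u\in K:u(x)=0\}$ is the $\tau$-orthogonal complement of $g_x$. So $\tau|_{K_x}$ is nondegenerate and takes a negative value. Write $g_y=c_yg_x+e_y$ with $e_y\in K_x$. The $e_y$ span $K_x$, and
\[
g_{xx}\,\tau(e_y,e_y)=g_{xx}g_{yy}-|g_{xy}|^2\ge0 .
\]
Hence $\tau|_{K_x}$ is not negative definite, and so it is indefinite. In particular, this case does not occur when $\dim K=2$. Induction gives a suitable $\chi'$ for $K_x$. As $c\to\infty$, the polynomial $c^{-1}\det(\mu\tau+B_{\chi'+c\delta_x})$ tends to a nonzero multiple of $\det((\mu\tau+B_{\chi'})|_{K_x})$. Hurwitz's theorem completes the proof.
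\end{proof}

Let $(\eta,s)$ be real-analytic local coordinates in the $(\beta,k)$-plane. Put $X=\partial_s$ and $p=(\eta,\bd)$, so that $z=(p,s)$. Frequency tuning is the choice $(\eta,s)=(\beta,k)$.

\begin{theorem}\label{thm:local}
Let $\bM\in U(2N_0)$ and $z_*=(p_*,s_*)\in\lambda_{\bM}$. Put $K=E_{\bM}(z_*)$ and $\nu=\dim K$.
\begin{enumerate}[label=(\roman*)]
\item Suppose $\tau_X$ is definite on $K$. Then there is $r>0$ and, for $p$ near $p_*$, there are linear maps
\[
\mathcal H(p):K\to K,\qquad\Phi(p):K\to V,\qquad\mathcal P(p):K\to\C^{2N_0},
\]
continuous in $p$, such that
\begin{equation}\label{eq:model}
E_{\bM}(p,s)=\Phi(p)\ker(\mathcal H(p)-s)\quad\text{for }|s-s_*|<r.
\end{equation}
The map $\mathcal H(p)$ is diagonalizable, with real eigenvalues $s_1(p)\le\dots\le s_\nu(p)$ in $(s_*-r,s_*+r)$. If $c$ is an eigenvector, the field $\Phi(p)c$ has incident vector $\mathcal P(p)c$. The $L^2$ projection of $\Phi(p)c$ onto $K$ is $c$. Moreover, $\mathcal H(p_*)=s_*\,\mathrm{id}$ and $\Phi(p_*)=\mathrm{id}$.

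In particular, near $z_*$ the set $\lambda_{\bM}$ is the union of the $\nu$ continuous graphs $s=s_j(p)$, and $\sum_{|s-s_*|<r}\dim E_{\bM}(p,s)=\nu$.
\item Suppose $\tau_X$ is nondegenerate and indefinite on $K$, and let $\epsilon_*$ be the dielectric function at $z_*$. Then there are $r>0$ and a real $\chi\in L^\infty(\Omega_0)$ such that the structures $\epsilon_*+\delta\chi$ satisfy
\[
\sum_{|s-s_*|<r}\dim E_{\bM}(\eta_*,\delta,s)\le\nu-2\quad\text{for all small }\delta\ne0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Reversing $s$ if necessary, assume $\tau_X>0$ on $K$. By Lemma~\ref{lem:red}, we can choose $r$ and a neighborhood of $p_*$ on which
\[
\Re\langle\partial_sF(p,s)c,c\rangle\ge c_0|c|^2\quad(s\in\C,\ |s-s_*|\le r),\qquad F(p,s_*-r)<0<F(p,s_*+r),
\]
with $c_0>0$. Integrating $\partial_sF$ from $\Re s$ to $s$ shows that $\operatorname{Im}\langle F(p,s)c,c\rangle\ne0$ when $c\neq0$ and $s$ is not real. So $F$ is invertible off the real axis. On the real axis, each ordered eigenvalue of $F(p,s)$ is continuous in $(p,s)$ and increases strictly in $s$ from a negative to a positive value. It has exactly one zero, which is continuous in $p$. Thus the spaces $K_\sigma=\ker F(p,\sigma)$ have total dimension $\nu$.

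Let $J$ be the inclusion of a nonzero $K_\sigma$ in $K$. The Schur complement of $F(p,s)$ on $K_\sigma$ is
\[
(s-\sigma)J^*\partial_sF(p,\sigma)J+O(|s-\sigma|^2).
\]
Therefore $F^{-1}$ has a simple pole at $\sigma$. Its residue is $R_\sigma=J(J^*\partial_sF\,J)^{-1}J^*$, which has range $K_\sigma$. For $f$ holomorphic in $s$, put
\[
\Gamma[f]=\frac1{2\pi\bi}\oint_{|s-s_*|=r}f(s)F(p,s)^{-1}\,ds=\sum_\sigma f(\sigma)R_\sigma .
\]
The integral is continuous in $p$. At $p_*$ we have $\Gamma[1]=(\tau_X|_K)^{-1}$, so $\Gamma[1]$ is invertible near $p_*$. The identity $\sum_\sigma R_\sigma\Gamma[1]^{-1}=\mathrm{id}$ shows that the $K_\sigma$ span $K$. By the dimension count their sum is direct, and the maps $R_\sigma\Gamma[1]^{-1}$ are the associated projections. Define
\[
\mathcal H=\Gamma[s]\,\Gamma[1]^{-1},\qquad\Phi=\Gamma[L]\,\Gamma[1]^{-1},\qquad\mathcal P=\Gamma[A]\,\Gamma[1]^{-1}.
\]
On $K_\sigma$ these maps equal $\sigma$, $L(p,\sigma)$ and $A(p,\sigma)$. All assertions now follow from Lemma~\ref{lem:red}(i).

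(ii) Take $\chi$ from Lemma~\ref{lem:krein} and fix $\eta=\eta_*$. The function $\det F(0,s)$ has a zero of order exactly $\nu$ at $s_*$. By Rouch\'e's theorem, for a small $r$ and all small $\delta$, the function $\det F(\delta,\cdot)$ has exactly $\nu$ zeros in the disc $|s-s_*|<r$. By Lemma~\ref{lem:red}(iii),
\[
\delta^{-\nu}\det F(\delta,s_*+\delta\mu)\longrightarrow\det(\mu\tau_X+k_*^2B_\chi)\quad(\delta\to0),
\]
locally uniformly in $\mu$. The limit is a real polynomial with a non-real root, so at least two of the $\nu$ zeros are non-real. The order of a real zero $s$ is at least $\dim\ker F(\delta,s)$, and the bound follows.
\end{proof}

\begin{corollary}\label{cor:regular}
Let $z_*$ be a BIC point of any multiplicity, and let $\det(\bS(z_*)-\bM)\ne0$. Then Theorem~\ref{thm:local}(i) holds with $s=k$ and $K=\mathcal B(z_*)$. The BICs near $z_*$ are exactly the fields $\Phi(p)c$ for which $c$ is an eigenvector of $\mathcal H(p)$ with $\mathcal P(p)c=0$.
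\end{corollary}

\begin{proof}
By \eqref{eq:dim}, $K=\mathcal B(z_*)$. For a BIC, \eqref{eq:tau2} gives $\tau_k(u,u)=2k\int_\Omega\epsilon|u|^2>0$. A nonzero field governed by $\bM$ is a BIC exactly when $\ba=0$.
\end{proof}

The case $\nu=1$ of this corollary is \cite[Theorem 4.1]{LZ}.

\section{Global structure of $\lambda_{\bM}$}
\subsection{Directions in which $\tau$ is positive}
The last term of \eqref{eq:tau2} has no sign. We control it by choosing $X$ so that all the $\alpha_m$ grow at the same relative rate.

\begin{lemma}\label{lem:pos}
The form $\tau_X$ is positive definite on all of $\mathcal F(z)$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $N_0=1$, and $X$ is given by $\dot\beta=\beta/2$, $\dot\alpha_0=\alpha_0$.
\item $N_0=1$, $\epsilon\ge1$, and $X=\beta\partial_\beta+k\partial_k$.
\item $N_0=2$, $\epsilon\ge1$, $k^2\ge2\beta(1-\beta)$, and $X$ is given by $\dot\alpha_0=\alpha_0$, $\dot\alpha_{-1}=\alpha_{-1}$.
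\item $X=\partial_k$ and $k\ge\sqrt2|\beta|$, and either $N_0=1$, or $N_0=2$ and $\beta=1/2$.
\item $X=\partial_k$, and $\epsilon=1$ for $|x_2|>d_0-d_1$, where $d_1<d_0$ and $2d_1\alpha_m\ge1$ for all $m\in Z_0$.
\end{enumerate}
In addition, $\tau_k$ is always positive definite on $E_{\bI}(z)$ and on $E_{-\bI}(z)$.
\end{lemma}

\begin{proof}
Suppose $\dot\alpha_m=\alpha_m$ for all $m\in Z_0$. Then $\dot G=G/2$, and \eqref{eq:weak} and \eqref{eq:tau} give $\tau_X=h-\dot h$. Put $Q(\xi)=\xi^2-\dot\beta\xi+k\dot k-k^2$. For closed orders, $\kappa_m-\dot\kappa_m=Q(\xi_m)/\kappa_m$. Hence
\begin{equation}\label{eq:key}
\tau_X(u,u)=\|\partial_{x_2}u\|^2+(2k\dot k-k^2)(\epsilon u,u)+\sum_m(\xi_m^2-2\dot\beta\xi_m)\|u_m\|^2+\sum_{\flat,\,m\notin Z_0}\frac{Q(\xi_m)}{\kappa_m}|u_{\flat,m}|^2 .
\end{equation}
In case (d), replace $X$ by its positive multiple $(\alpha_0^2/k)\partial_k$. Then \eqref{eq:key} applies in cases (a)--(d), with the following coefficients:
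\[
\begin{array}{c|c|c|c|c|c}
&\dot\beta&k\dot k&2k\dot k-k^2&\xi_m^2-2\dot\beta\xi_m&Q(\xi_m)\\\hline
\text{(a)}&\beta/2&\alpha_0^2+\beta^2/2&\alpha_0^2&m(m+\beta)&m(m+3\beta/2)\\
\text{(b)}&\beta&k^2&k^2&m^2-\beta^2&m(m+\beta)\\
\text{(c)}&2\beta-1&k^2-\beta(1-\beta)&k^2-2\beta(1-\beta)&\xi_m^2-2(2\beta-1)\xi_m&m(m+1)\\
\text{(d)}&0&\alpha_0^2&k^2-2\beta^2&\xi_m^2&\xi_m^2-\beta^2
\end{array}
\]
In every case $2k\dot k-k^2\ge0$, and $Q(\xi_m)>0$ for closed orders.

In (a), the second term of \eqref{eq:key} is positive definite and the third is nonnegative, since $|\beta|<1/2$. The same holds in (d), unless $k^2=2\beta^2$. In that event $\xi_m^2\ge\beta^2>0$ for all $m$, so the third term is positive definite.

In (b) and (c) we use $\epsilon\ge1$. The second and third terms together are then at least
\[
\sum_m\big(2Q(\xi_m)+k^2-\xi_m^2\big)\|u_m\|^2 .
\]
In (b) the coefficient is $m^2+\alpha_0^2>0$. In (c) it equals $\alpha_m^2$ for open orders. For closed orders it is positive because $0<\beta<1$ gives
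\[
2m(m+1)\ge\max\big(m^2,(m+1)^2\big)>\xi_m^2 .
\]

Case (e) is Wigner's causality bound. In each of the two strips of width $d_1$, the coefficient $f=u_m$ of an open order solves $f''+\alpha_m^2f=0$. So $e=|f'|^2+\alpha_m^2|f|^2$ is constant, and $(\Re\bar ff')'=|f'|^2-\alpha_m^2|f|^2$, where the prime is the outward derivative. The contribution of this order and this strip to \eqref{eq:tau2} is
\[
\frac k{\alpha_m^2}\Big(2\alpha_m^2\int|f|^2+\Re\bar ff'\big|_{\rm outer}\Big)
=\frac k{\alpha_m^2}\Big(d_1e+\Re\bar ff'\big|_{\rm inner}\Big)\ge\frac{ke}{\alpha_m^2}\Big(d_1-\frac1{2\alpha_m}\Big)\ge0 .
\]
The remaining terms are nonnegative. They include $2k\int_{|x_2|<d_0-d_1}\epsilon|u|^2$, which is positive for $u\ne0$ by unique continuation.

Finally, if $\bM=\pm\bI$, then $y_u=0$ or $Gu=0$ on $E_{\bM}(z)$, and the last term of \eqref{eq:tau2} vanishes.
\end{proof}

\begin{corollary}\label{cor:allM}
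In each of the cases (a)--(e), the conclusion of Theorem~\ref{thm:local}(i) holds for every $\bM\in U(2N_0)$ and every multiplicity.
\end{corollary}

By case (e), at any given BIC both hypotheses of \cite[Theorem 4.1]{LZ} can be dropped once $d_0$ is enlarged by $1/(2\min_{m\in Z_0}\alpha_m)$. This moves the planes at which $\ba$ and $\bb$ are measured, but does not change the medium.

\subsection{Decomposition into sheets}
\begin{theorem}\label{thm:global}
Let the region $\mathcal R\subset\Lambda$, the coordinates $(\eta,s)$ and the matrix $\bM$ be as in one of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $N_0=1$, $\mathcal R=\Lambda$, $(\eta,s)=(\beta/\sqrt{\alpha_0},\log\alpha_0)$, and $\bM$ is arbitrary. If $\epsilon\ge1$, one may instead take $(\eta,s)=(\beta/k,\log k)$, which fixes the angle of incidence.
\item $N_0=2$, $\epsilon\ge1$, $\mathcal R=\{z\in\Lambda:k^2>2\beta(1-\beta)\}$, $(\eta,s)=(\alpha_0/\alpha_{-1},\log\alpha_0)$, and $\bM$ is arbitrary.
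\item $N_0$ is arbitrary, $\mathcal R=\Lambda$, $(\eta,s)=(\beta,k)$, and $\bM=\pm\bI$.
\end{enumerate}
Then $\lambda_{\bM}\cap\mathcal R$ is a locally finite union of sheets $\Sigma_j$. Each sheet is closed in $\mathcal R$ and is the graph $s=s_j(p)$ of a continuous function on an open set. Exactly $\dim E_{\bM}(z)$ sheets pass through each $z\in\mathcal R$. No connected component of $\lambda_{\bM}\cap\mathcal R$ is compact.
\end{theorem}

\begin{proof}
We first check that the fibers $p=\mathrm{const}$ of $\mathcal R$ are intervals. This is clear in (iii). In (i) it holds because $k+|\beta|$ increases with $s$. In (ii), the positive numbers $\alpha_0,\alpha_{-1}$ are coordinates, with $2\beta=1-\alpha_0^2+\alpha_{-1}^2$ and $k^2=\alpha_0^2+\beta^2$. In this quadrant, $\mathcal R$ is defined by $D_m:=\xi_m^2-k^2>0$ for $m=1,-2$ and by $k^2-2\beta(1-\beta)>0$. Since $\dot D_m=2D_m-4$, the first two conditions hold on an initial interval of $s$. The third expression is increasing, because its derivative is $2(k^2-\beta(1-\beta))+2(2\beta-1)^2>0$.

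By Lemma~\ref{lem:pos}, $\tau_X>0$ on $E_{\bM}(z)$ throughout $\mathcal R$. With $\iota$ from Lemma~\ref{lem:red}, define
\[
\Sigma_j=\{z\in\mathcal R:\ \iota(z)<j\le\iota(z)+\dim E_{\bM}(z)\}.
\]
Near any $z_*\in\mathcal R$, let $s_1\le\dots\le s_\nu$ be the local functions of Theorem~\ref{thm:local}, with $\nu=0$ allowed. By its proof and Lemma~\ref{lem:red}(iv),
\[
\iota(p,s)=\iota(z_*)+\#\{i:s_i(p)<s\},\qquad\dim E_{\bM}(p,s)=\#\{i:s_i(p)=s\}.
\]
So near $z_*$, the set $\Sigma_{\iota(z_*)+i}$ is the graph of $s_i$ for $1\le i\le\nu$, and all other $\Sigma_j$ are empty. Hence the $\Sigma_j$ are closed in $\mathcal R$, locally finite, and locally continuous graphs.

Along a fiber, $\iota$ is nondecreasing and jumps by $\dim E_{\bM}(z)$ just after $z$. Therefore $\Sigma_j$ meets each fiber at most once and is a global graph. Finally, a compact component of $\lambda_{\bM}\cap\mathcal R$ would contain a compact component of some $\Sigma_j$. Its projection to the $p$-space would be nonempty, open and compact, which is impossible.
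\end{proof}

\section{Sharpness of the ranges}
\subsection{Two thin structures}
\begin{lemma}\label{lem:slab}
Fix $(\beta,k)$ and a closed order $J$. For small $d_0$ there is a constant $\epsilon_1>1$ such that the slab $\epsilon|_{\Omega_0}=\epsilon_1$ has the following properties, with $\rho_m=(k^2\epsilon_1-\xi_m^2)^{1/2}$ and $v_m=\cos(\rho_mx_2)\phi_m$.
\begin{enumerate}[label=(\roman*)]
\item The space $\mathcal B(z)$ is spanned by the $v_m$ with $|\xi_m|=|\xi_J|$, and $k\sqrt{\epsilon_1}\,d_0<\pi/2$.
\item For each open order with $2\xi_m^2>k^2$, the field $v_m$ satisfies $\tau_k(v_m,v_m)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\epsilon_1$ by $\rho_J\tan(\rho_Jd_0)=\kappa_J$ with $0<\rho_Jd_0<\pi/2$. As $d_0\to0$, we have $k^2\epsilon_1d_0\to\kappa_J$, and hence $k\sqrt{\epsilon_1}\,d_0\to0$. The orders decouple, and open orders carry no BIC. A closed order carries one only if $\rho_m>0$ and either
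\[
\rho_m\tan(\rho_md_0)=\kappa_m\qquad\text{or}\qquad\rho_m\cot(\rho_md_0)=-\kappa_m .
\]
The second equation is impossible since $\rho_md_0<\pi/2$. In the first, the left side decreases and the right side increases with $\xi_m^2$. This proves (i). For an open order, \eqref{eq:tau2} gives
\[
\tau_k(v_m,v_m)\longrightarrow\frac{4\kappa_J}k-\frac{2k\kappa_J}{\alpha_m^2}=\frac{2\kappa_J}{k\alpha_m^2}\,(k^2-2\xi_m^2),
\]
which proves (ii).
\end{proof}

\begin{remark}
Sheets can cross, so $\lambda_{\bM}$ need not be a manifold. Take $\beta=0$, $0<k<1$ and $J=1$. The BICs $v_1$ and $v_{-1}$ continue along curves with slopes
\[
\frac{dk}{d\beta}=\pm\frac{\int_\Omega|v_1|^2}{k\int_\Omega\epsilon|v_1|^2}.
\]
If $\det(\bS-\bM)\neq0$, Corollary~\ref{cor:regular} shows that $\lambda_{\bM}$ is locally the union of these two crossing curves.
\end{remark}

For $f\in\C^{N_0}$ and $R>0$, define
\begin{gather*}
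w_{X,m}=2k\dot k-k^2\frac{\dot\alpha_m}{\alpha_m},\qquad l_0(f)=\sum_{m\in Z_0}f_m,\qquad l_X(f)=\sum_{m\in Z_0}w_{X,m}f_m,\\
q_X(f)=R\,\Re\big(l_0(f)\overline{l_X(f)}\big)+\sum_{m\in Z_0}\alpha_m\dot\alpha_m|f_m|^2 .
\end{gather*}

\begin{lemma}\label{lem:thin}
Fix $(\beta,k)$ and $R>0$. There are structures with $\epsilon\ge1$ and no BIC at $(\beta,k)$, and injective linear maps $f\mapsto u_f\in\mathcal F(z)$, for which $(2d_0)^{-1}\tau_X(u_f,u_f)$ is arbitrarily close to $q_X(f)$, uniformly for $|f|\le1$ and $|X|\le1$.
\end{lemma}

\begin{proof}
Let $\epsilon=1+\sigma(x_1)$ in $\Omega_0$, with $\sigma\ge0$ bounded and fixed, and let $d_0\to0$. Put $\alpha_m=\bi\kappa_m$ for closed orders. Let $\mathcal G$ act on the $m$th Fourier coefficient by convolution over $(-d_0,d_0)$ with $\bi e^{\bi\alpha_m|x_2|}/(2\alpha_m)$. Since $|\alpha_m|\ge c(1+|m|)$, the Cauchy--Schwarz inequality gives
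\[
\sum_m(1+m^2)\sup|(\mathcal Gg)_m|^2\le Cd_0\|g\|^2 .
\]
So $\mathcal G$ has norm $O(d_0)$ on $L^2(\Omega_0)$. A BIC satisfies $u=k^2\mathcal G(\sigma u)$, so none exists for small $d_0$. The equation
\[
u=\sum_{m\in Z_0}f_m\cos(\alpha_mx_2)\phi_m+k^2\mathcal G(\sigma u)
\]
has a unique solution $u=u_f$, which is a field and is even in $x_2$. With $f_m=0$ for closed orders, it satisfies $\sum_m(1+m^2)\sup|u_m-f_m|^2=O(d_0^2)$.

Identify $f$ with $\sum f_m\phi_m$. Integrating \eqref{eq:helm} across the layer gives, for open orders,
\[
\partial_nu_{\flat,m}=-d_0\big(\alpha_m^2f_m+k^2(\sigma f)_m\big)+O(d_0^2).
\]
Substitution in \eqref{eq:tau2} yields
\[
\frac{\tau_X(u_f,u_f)}{2d_0}=\Re\sum_{m\in Z_0}w_{X,m}\overline{f_m}(\sigma f)_m+\sum_{m\in Z_0}\alpha_m\dot\alpha_m|f_m|^2+O(d_0).
\]
Choose first $\sigma$ weakly close to $2\pi R\,\delta_0$, so that $(\sigma f)_m$ is close to $R\,l_0(f)$, and then choose $d_0$ small.
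\end{proof}

\subsection{Failure of continuation}
We shall use one observation twice. For a fixed structure, suppose
\begin{equation}\label{eq:cone}
K=E_{\bM}(z_*),\qquad\dim K=2,\qquad\det(\tau_X|_K)<0\quad\text{for all }X\ne0 .
\end{equation}
Then $z_*$ is an isolated point of $\lambda_{\bM}$ in the $(\beta,k)$-plane. Indeed, Lemma~\ref{lem:red} gives
\[
\det F(z)=\det(\tau_{z-z_*}|_K)+O(|z-z_*|^3)<0\quad\text{for }z\ne z_*\text{ near }z_* .
\]

\begin{theorem}\label{thm:sharp}
Fix $(\beta,k)$ with $N_0\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Suppose $(\beta,k)$ is not as in Lemma~\ref{lem:pos}(d). Then there are a family $\epsilon_*+\delta\chi$, a matrix $\bM$ and $r>0$ such that $(\beta,0,k)\in\lambda_{\bM}$, but $(\beta,\delta,k')\notin\lambda_{\bM}$ for all small $\delta\ne0$ and all $|k'-k|<r$.

The point $(\beta,0,k)$ can be taken to be a simple BIC point if $2\beta\notin\mathbb Z$ and $2\xi_m^2>k^2$ for some open order. This covers all cases with $N_0=1$.
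\item Suppose $N_0\ge3$, or $N_0=2$ and $k^2<2\beta(1-\beta)$. Then there are a fixed structure with $\epsilon\ge1$ and a matrix $\bM$ for which $(\beta,k)$ is an isolated point of $\lambda_{\bM}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Remark~\ref{rem:anyK} and Theorem~\ref{thm:local}(ii), it suffices to find a two-dimensional space $K$ of fields that contains $\mathcal B(z)$ and on which $\tau_k$ takes both signs.

If $2\beta\notin\mathbb Z$ and $2\xi_m^2>k^2$ for an open $m$, use Lemma~\ref{lem:slab} and take $K=\operatorname{span}(v_J,v_m)$. The BIC $v_J$ is simple. This applies whenever $N_0=1$, since then $k<\sqrt2|\beta|$ forces $0<|\beta|<1/2$.

Let $N_0\ge2$ and $X=\partial_k$. The numbers $w_{X,m}=k(k^2-2\xi_m^2)/\alpha_m^2$ are either not all equal, or all equal and negative. In both cases $\Re(l_0\overline{l_X})$ takes a negative value, and so does $q_X$ for large $R$. On the nonzero space $\ker l_0$, the form $q_X$ is positive definite. Lemma~\ref{lem:thin} now provides $K$.

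(ii) By Remark~\ref{rem:anyK}, Lemma~\ref{lem:thin} and \eqref{eq:cone}, it suffices to find $R$ and a two-dimensional subspace of $\C^{N_0}$ on which $\det q_X<0$ for all $X\ne0$.

Let $N_0\ge3$. The functionals $l_0,l_{\partial_k},l_{\partial_\beta}$ are linearly independent. Indeed, their coefficients multiplied by $\alpha_m^2$ are the values at $\xi=\xi_m$ of the independent polynomials
\[
k^2-\xi^2,\qquad k^3-2k\xi^2,\qquad k^2\xi ,
\]
and there are at least three distinct $\xi_m$. Choose a subspace parametrized by $(x,y)\in\C^2$ on which the three functionals equal $x$, $y$ and $\bi y$. As $R\to\infty$,
\[
R^{-1}q_X\longrightarrow\Re\big(x\,\overline{(\dot k+\bi\dot\beta)y}\big),
\]
and the limit has determinant $-(\dot k^2+\dot\beta^2)/4$.

Let $N_0=2$, and let $X$ be the direction of Lemma~\ref{lem:pos}(c). Then $l_X=-c_1l_0$ with $c_1=2\beta(1-\beta)-k^2>0$. Choose $X'$ with $\dot\alpha_0/\alpha_0\ne\dot\alpha_{-1}/\alpha_{-1}$. Then $l_0$ and $l_{X'}$ are independent, and we parametrize $\C^2$ by $l_0=R^{-1/2}x$ and $l_{X'}=y$. As $R\to\infty$,
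\[
q_X\longrightarrow-c_1|x|^2+c_2|y|^2\quad(c_2>0),\qquad R^{-1/2}q_{X'}\longrightarrow\Re(x\bar y).
\]
The combination of the two limits with real weights $t,t'$ has determinant $-c_1c_2t^2-t'^2/4$. In both cases a large $R$ therefore works.
\end{proof}

The structures in part (ii) have no BIC at the isolated point. The next example shows that a BIC does not prevent the phenomenon.

\begin{theorem}\label{thm:isolated}
Let $1<k_*<\sqrt2$. There is a fixed structure with $\epsilon\ge1$ and a simple BIC at $z_*=(0,k_*)$, and there is $\bM\in U(6)$, such that $z_*$ is an isolated point of $\lambda_{\bM}$. For all small $\theta\ne0$, the matrix $\bS(z_*)-e^{\bi\theta}\bM$ is invertible and the component of $\lambda_{e^{\bi\theta}\bM}$ through $z_*$ is compact.
\end{theorem}

\begin{proof}
Here $Z_0=\{-1,0,1\}$. Take the slab of Lemma~\ref{lem:slab} with $J=2$, and put $f=\cos(\rho_2x_2)$ and $g=\cos(\rho_0x_2)$. Both functions are positive on $[-d_0,d_0]$. The BICs of the slab are spanned by $u_c=f\cos2x_1$ and $u_s=f\sin2x_1$. The field $v=\cos(\rho_1x_2)\cos x_1$ satisfies $\tau_k(v,v)<0$. Perturb the slab to
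\[
\epsilon_t=\epsilon_1+\mu+t(\cos2x_1+\cos4x_1)\quad\text{in }\Omega_0 ,
\]
where $\mu=\mu(t)$ is chosen below.

The two reflections and the translation by $\pi$ split the fields at $z_*$ into eight symmetry classes. We use three of them, all even in $x_2$:
\begin{itemize}
\item the class $\mathsf O$ is $\pi$-periodic and odd in $x_1$;
\item the class $\mathsf E$ is $\pi$-periodic and even in $x_1$;
\item the class $\mathsf A$ is $\pi$-antiperiodic and even in $x_1$.
\end{itemize}
As $t,\mu\to0$, fields normalized in $V$ have subsequences converging in $V$ to nonzero fields of the slab. This follows from \eqref{eq:weak}, since $y_u$ stays bounded and $h$ is coercive up to a compact term.

On the class $\mathsf O$ we have $G=0$, so every nonzero field is a BIC. At $t=\mu=0$ the kernel of $h$ in this class is spanned by $u_s$, and $\partial_\mu h(u_s,u_s)\ne0$. The implicit function theorem gives $\mu(t)$ for which the kernel remains one-dimensional, spanned by some $u_t\to u_s$. The first-order condition is
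\[
\int_{-\pi}^\pi(\mu'(0)+\cos2x_1+\cos4x_1)\sin^22x_1\,dx_1=0,
\]
so $\mu(t)=t/2+O(t^2)$.

The class $\mathsf E$ contains nonzero fields, since it contains an open channel. Let $w_t$ be any normalized one, with $t\ne0$. Every limit of $w_t$ as $t\to0$ has the form $c_1u_c+c_2g\ne0$. Test \eqref{eq:weak} for $w_t$ with $u_c$. Since $Gu_c=0$ and $u_c$ lies in the kernel of the unperturbed form $h$, we obtain $((\epsilon_t-\epsilon_1)w_t,u_c)=0$. Dividing by $t$ and passing to the limit gives
\[
c_1\int_{-d_0}^{d_0}f^2+c_2\int_{-d_0}^{d_0}fg=0 .
\]
Hence $c_1c_2\ne0$. Since $c_2\ne0$ and $Gg\neq0$, the class $\mathsf E$ contains no BIC for small $t\ne0$. By \eqref{eq:tau},
\[
\tau_\beta(u_s,g)=0,\qquad\tau_\beta(u_s,u_c)=2\bi\int_\Omega\partial_{x_1}u_s\,\overline{u_c}\ne0 .
\]
Since $c_1\ne0$, it follows that $\tau_\beta(u_t,w_t)\ne0$ for small $t\ne0$.

The class $\mathsf A$ also contains an open channel. Its normalized fields $v^t$ can accumulate only at multiples of $v$, so $\tau_k(v^t,v^t)<0$. The slab has no BIC outside $\mathsf O$ and $\mathsf E$, and by compactness the same is true for small $t$. Thus $u_t$ is a simple BIC.

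Fix a small $t\ne0$. Put $v'=v^t+\vartheta w_t$, with $\vartheta>0$ so small that $\tau_k(v',v')<0$. The form $\tau_k$ is invariant under all three symmetries. At $\beta=0$, the form $\tau_\beta$ is invariant under the translation and changes sign under $x_1\mapsto-x_1$. In the basis $(u_t,v')$ we therefore have
\[
\tau_k=\begin{bmatrix}\tau_1&0\\0&-\tau_2\end{bmatrix},\qquad
\tau_\beta=\begin{bmatrix}0&\omega\\\bar\omega&0\end{bmatrix},\qquad\tau_1,\tau_2>0,\quad\omega\ne0 .
\]
Choose $\bM$ with $E_{\bM}(z_*)=\operatorname{span}(u_t,v')$. Then \eqref{eq:cone} holds, and $z_*$ is isolated in $\lambda_{\bM}$.

Finally, fix a small circle around $z_*$ that misses $\lambda_{\bM}$. By Lemma~\ref{lem:red}(ii), it also misses $\lambda_{e^{\bi\theta}\bM}$ for small $\theta$. The latter set is closed and contains the BIC point $z_*$, so its component through $z_*$ is compact. The matrix $\bS(z_*)-e^{\bi\theta}\bM$ is singular for only finitely many values of $e^{\bi\theta}$.
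\end{proof}

\section{Index for BICs of arbitrary multiplicity}
Let $z_*$ be an isolated BIC point, and let $\mathcal H,\Phi,\mathcal P$ be as in Corollary~\ref{cor:regular}, with $p=(\beta,\bd)$. We treat the four symmetry cases of \cite{LZ} together. Without symmetry, put $\mathbb K=\C$, $q=2N_0$ and $K_0=K$. Otherwise we make one or both of the following reductions.
\begin{itemize}
\item If $\epsilon$ is even in $x_2$, take $\bM$ commuting with the exchange of the two sides. Restrict to fields of one parity in $x_2$, and put $q=N_0$.
\item If $\epsilon$ is even in $x_1$, take $\bM=\bM^T$. Restrict to fields with $u(x_1,x_2)=\overline{u(-x_1,x_2)}$, and put $\mathbb K=\R$. Their incident vectors lie in the real subspace $\ba=\overline{\bM\ba}$.
\end{itemize}
Let $K_0$ be the resulting subspace of $K$, assumed nonzero. These reflections preserve $E_{\bM}(z)$ \cite[Lemma 5.2]{LZ}, and they preserve $L^2$-orthogonality. They commute with $\mathcal H$ and $\Phi$, because \eqref{eq:model} and the projection property determine these maps uniquely. We obtain $\mathbb K$-linear maps $\mathcal H(p):K_0\to K_0$ and $\mathcal P(p):K_0\to\mathbb K^q$. As in \cite{LZ}, assume that $1+N_1=q\dim_\R\mathbb K$.

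Let $\mathbb P(K_0)$ be the projective space of lines $\ell\subset K_0$, and let $B$ be a small closed ball around $p_*$. Over $B\times\mathbb P(K_0)$, consider the section
\[
\Theta(p,\ell)=\big(\mathcal H(p)|_\ell\bmod\ell,\ \mathcal P(p)|_\ell\big)\in\operatorname{Hom}(\ell,K_0/\ell)\oplus\operatorname{Hom}(\ell,\mathbb K^q).
\]
By Corollary~\ref{cor:regular}, its zeros correspond to the BICs in the chosen symmetry class. So it has no zero over $\partial B$. The first summand is the tangent bundle of $\mathbb P(K_0)$, and hence the rank of the bundle equals the dimension of the base.

\begin{definition}
The \emph{index} of $z_*$ is the intersection number of $\Theta$ with the zero section \cite[Chapter 5]{Hirsch}. If $\mathbb K=\C$, or $q$ is even, or $\dim K_0=1$, the second summand is orientable and the index is an integer. For $\mathbb K=\R$ its sign depends on the orientation chosen. In the remaining case the index is taken modulo $2$.
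\end{definition}

For a simple BIC, $\mathbb P(K_0)$ is a point, and this is the mapping degree of \cite[Definition 5.1]{LZ}.

\begin{theorem}
Up to the choice of orientation, the index is independent of $B$ and of the admissible matrix $\bM$. Suppose it is nonzero, and let $\epsilon(\cdot,\bd,\bm\gamma)$ be a continuous family with the same symmetry that reduces to the given one at $\bm\gamma=0$. Then every neighborhood of $z_*$ contains a BIC point of $\epsilon(\cdot,\cdot,\bm\gamma)$ for all sufficiently small $\bm\gamma$.
\end{theorem}

\begin{proof}
All zeros of $\Theta$ lie over $p_*$, so shrinking $B$ does not change the index. By Lemma~\ref{lem:red}(ii) and the contour formulas, $\Theta$ is continuous in $\bM$ and $\bm\gamma$. Small changes in these variables create no zero over $\partial B$, and therefore preserve the intersection number. The admissible matrices form a path-connected set \cite[Lemma 5.4]{LZ}, which gives the independence of $\bM$. A section with nonzero intersection number has a zero. Since $B$ can be taken arbitrarily small and $\mathcal H(p_*)=k_*\,\mathrm{id}$, the corresponding BIC point lies in the given neighborhood.
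\end{proof}

\begin{remark}
For $q=1$ there is a scalar test. Let $n=\dim K_0$ and
\[
\Delta(p)=\det\big[\mathcal P;\ \mathcal P\mathcal H;\ \dots;\ \mathcal P\mathcal H^{n-1}\big].
\]
By the Cayley--Hamilton theorem, the kernel of this matrix is the largest $\mathcal H$-invariant subspace of $\ker\mathcal P$; this is the observability test of control theory. So $\Delta$ vanishes exactly at BICs. A nonzero winding number of $\Delta$, or a sign change if $\mathbb K=\R$, therefore implies robustness. For example, with both symmetries, $N_0=1$, $N_1=0$ and $n=2$,
\[
\Delta(\beta)=\det[\mathcal P';\mathcal P'\mathcal H'](\beta_*)\,(\beta-\beta_*)^3+O(|\beta-\beta_*|^4).
\]
Such a double BIC is robust whenever the leading coefficient is nonzero.
\end{remark}

\section{Conclusion and future work}
The continuation theorem of \cite{LZ} holds for BICs of any multiplicity. In the singular case it is decided by the definiteness of $\tau$, whenever $\tau$ is nondegenerate. With one open order, $\lambda_{\bM}$ is always a union of global sheets. For structures with $\epsilon\ge1$, isolated points of $\lambda_{\bM}$ are impossible exactly when $N_0=1$, or $N_0=2$ and $k^2\ge2\beta(1-\beta)$.

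The following questions are not settled here.
\begin{itemize}
\item Theorem~\ref{thm:local} does not decide the borderline case in which $\tau_X$ is degenerate on $E_{\bM}(z_*)$.
\item The counterexamples exist at every $(\beta,k)$ outside the stated ranges, but they contain a BIC only in the situations of Theorems~\ref{thm:sharp}(i) and~\ref{thm:isolated}. We do not know whether they can always be chosen with a BIC, or with $\bM$ a multiple of the identity.
\item A nonzero index is sufficient for robustness. We have not shown that it is necessary.
\end{itemize}

\end{document}
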